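# Bounds on Directed Ramsey Number $R(7)$ by Hand

Claude

*Autonomous unpublished manuscript*

## Abstract

Neiman, Mackey and Heule proved by computer that $34\le R(7)\le 47$, where $R(7)$ is the least order that forces a tournament to contain a transitive subtournament on seven vertices. We give a short proof of their lower bound that needs no computer and no cited result. **We do not recover their upper bound.** What we prove instead is $R(7)\le 52$, again without a computer search, from theorems of Reid and Parker and of Sanchez-Flores. This improves the bounds 54 and 53 that preceded their work. No result of their paper is used.

## 1. Introduction and Basic Definitions

In a *tournament*, each pair of distinct vertices is joined by one directed edge. We write $u\to v$, or say that $u$ *beats* $v$, for an edge from $u$ to $v$. The sets of outneighbors and inneighbors of $u$ are $N^+(u)$ and $N^-(u)$.

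A tournament is *transitive* if it has no directed cycle. Its vertices can then be listed so that each beats all later ones. We write $TT_k$ for the transitive tournament on $k$ vertices.

For an edge $u\to v$ we use two of the blocks of [4]:
$$A(u,v)=N^+(u)\cap N^+(v),\qquad B(u,v)=N^+(u)\cap N^-(v).$$
In a $TT_7$-free tournament, neighborhoods are $TT_6$-free and these blocks are $TT_5$-free.

## 2. Background

The directed Ramsey number $R(k)$, introduced by Erdős and Moser [1], is the least $n$ such that every tournament of order $n$ contains $TT_k$. Our upper bound uses two published results.

- $R(5)=14$ (Reid and Parker [5]).
- $R(6)=28$, and the $TT_6$-free tournaments of orders 27 and 26 are unique up to isomorphism (Sanchez-Flores [6, 7]).

Sanchez-Flores [7] obtained $32\le R(7)\le54$. Lidický and Pfender [2] lowered the upper bound to 53 by semidefinite programming. Neiman, Mackey and Heule [4] reached $34\le R(7)\le47$ using a SAT solver and a computer-generated catalog of $TT_6$-free tournaments. We prove the following.

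**Theorem.** $34\le R(7)\le 52$.

Both halves owe something to earlier work.

In the 33-vertex adjacency matrix displayed in [4], each of the last six rows nearly duplicates an earlier row. Our construction is modeled on that pattern, so the example should be credited to those authors. Our contribution is its description and a proof that it works.

The upper bound is guided by the Mathon-type digraph of McCarthy and Monico [3]. It has 56 vertices in 28 opposite pairs, and the path $y\to x\to c$ joins an opposite pair $y,c$ through many vertices $x$. We show that a $TT_7$-free tournament on 52 vertices would contain a similar pair, with 14 such paths.

## 3. The Tournaments $ST_{13}$ and $ST_{27}$

### 3.1 Thirteen Vertices

Let $Q=ST_{13}$ have vertex set $\mathbb Z_{13}$, with $j\to k$ when $k-j\in N$, where
$$N=\{1,2,3,5,6,9\}.\qquad\text{Also put }E=\{1,3,4,9,10,12\}.$$
Translations and multiplication by 3 are automorphisms, and negation reverses all edges. Every edge is therefore equivalent to $0\to1$ or $0\to2$. We have $A(0,1)=\{2,3,6\}$, which is a 3-cycle, and $A(0,2)=\{3,5\}$. Neither contains $TT_3$, so $Q$ is $TT_5$-free.

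The vertices joined to $j$ by an edge whose $A$ block has size three are exactly those of $E+j$. Hence every automorphism $f$ of $Q$ satisfies
$$f(E+j)=E+f(j).\tag{1}$$

Any isomorphism $Q-z\to Q-z'$ extends to an automorphism by $z\mapsto z'$. Indeed, the inneighbors of $z$ are exactly the vertices of outdegree five in $Q-z$.

### 3.2 Twenty-Seven Vertices

Write $\mathbb F_{27}=\mathbb F_3(\theta)$ with $\theta^3=\theta+1$, and let $(\alpha,\beta,\gamma)$ stand for $\alpha+\beta\theta+\gamma\theta^2$. The powers $\theta^0,\dots,\theta^{12}$ have coordinates
$$100,\ 010,\ 001,\ 110,\ 011,\ 111,\ 121,\ 122,\ 202,\ 210,\ 021,\ 112,\ 201,$$
and $\theta^{13}=1$. So these are the nonzero squares. With $g_\beta=(1+\beta^2,\beta,1)$, they are:

- the element $1$ and all elements $(\alpha,1,0)$;
- all elements with last coordinate $1$ except the three $g_\beta$;
- the three elements $-g_\beta$.

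Let $P=ST_{27}$ have vertex set $\mathbb F_{27}$, with $x\to y$ when $y-x$ is a nonzero square. Translations, multiplication by $\theta$, and cubing are automorphisms.

The outneighbors of $0$ are $a_j=\theta^j$ and its inneighbors are $b_j=-\theta^{-j}$, for $j\in\mathbb Z_{13}$. From the list above, $\theta^d-1$ is a nonzero square exactly for $d\in N$, and $\theta^d+1$ exactly for $d\in E$. Thus
$$a_j\to a_k\iff b_j\to b_k\iff k-j\in N,\qquad b_j\to a_k\iff j+k\in E.\tag{2}$$

Every outneighborhood in $P$ is a copy of $Q$, so $P$ is $TT_6$-free. By the results of Sanchez-Flores, every $TT_6$-free tournament on at least 26 vertices is $P$ or $P$ minus a vertex.

## 4. Bounds on $R(7)$

### 4.1 Lower Bound: $R(7)>33$

For $i\in\mathbb F_3$, consider the vertices $u_i=i$ and $w_i=\theta-i$ of $P$. They satisfy $u_i\to u_{i+1}$, $w_{i+1}\to w_i$, and $u_i\to w_j$ for all $i,j$.

Add six new vertices $u_i',w_i'$. Let $U$ consist of all $u_i,u_i'$, and let $W$ consist of all $w_i,w_i'$. We prescribe 21 *special* edges:

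| Location | Special edges |
|---|---|
| inside $U$ | $u_i'\to u_i,\quad u_i'\to u_{i-1}'$ |
| inside $W$ | $w_i\to w_i',\quad w_{i-1}'\to w_i'$ |
| *back edges*, from $W$ to $U$ | $w_{i+1}\to u_i',\quad w_i'\to u_i',\quad w_i'\to u_{i+1}$ |

Every other pair is oriented as in $P$ after erasing primes. This defines a tournament $T$ on 33 vertices. The map $x\mapsto\theta-x$, extended by $u_i'\leftrightarrow w_i'$, reverses all edges of $T$ and exchanges $U$ with $W$.

We record two observations, each of which also holds in reversed form.

- **(a)** Inside $U$, the vertex $u_i$ beats only $u_{i+1}$ and $u_{i+1}'$, while $u_i'$ beats only the 3-cycle $u_i\to u_{i+1}\to u_{i-1}'\to u_i$. So $U$ is $TT_4$-free.
- **(b)** The back edges form three disjoint paths $w_{i+1}\to u_i'\leftarrow w_i'\to u_{i+1}$. In particular, no vertex of $W$ beats both ends of a special edge inside $U$.

Suppose that $S$ is a $TT_7$ in $T$.

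#### 4.1.1 $S$ contains two disjoint special edges

Otherwise the special edges in $S$ either form a triangle or can all be removed by deleting one vertex. By (b), the only special triangles are $\{u_0',u_1',u_2'\}$ and $\{w_0',w_1',w_2'\}$, and both are directed cycles. If deleting one vertex removes all special edges, then erasing primes from the other six vertices gives a $TT_6$ in $P$. Neither is possible.

#### 4.1.2 These edges span one particular $TT_4$

Let $K$ be the set of their four ends. By (a), $K$ lies in neither $U$ nor $W$. Up to the reversing symmetry there are three cases.

*Both are back edges.* If they lie on different paths in (b), they belong to a directed 4-cycle. If they lie on the same path, $K$ contains the cycle $w_{i+1}\to u_i'\to u_{i+1}\to w_{i+1}$.

*One is inside $U$ and one is inside $W$.* Write them as $u_i'\to s$ and $t\to w_j'$, where $s\in\{u_i,u_{i-1}'\}$ and $t\in\{w_j,w_{j-1}'\}$. Using (b) and its reverse, we find a cycle for each $j$:

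- if $j=i$, the cycle $w_j'\to u_i'\to s\to w_j'$;
- if $j=i+1$, the cycle $t\to u_i'\to s\to t$;
- if $j=i-1$, the cycle $t\to w_j'\to s\to t$.

*One is inside $U$ and one is a back edge.* Write them as $u_i'\to s$ and $t\to r$. The vertex $t$ does not beat $u_i'$, since (b) would then give the cycle $t\to u_i'\to s\to t$.

Suppose $t$ does not beat $s$ either. By transitivity, $u_i'$ and $s$ both beat $r$. By (a), $(s,r)$ is $(u_i,u_{i+1})$ or $(u_{i-1}',u_i)$. In the first case $t=w_i'$, which beats $u_i'$. In the second case $t=w_{i-1}'$, which beats $s$. Both are contradictions.

So $t$ beats both $r$ and $s$. Then $t=w_j'$ and $\{r,s\}=\{u_j',u_{j+1}\}$, and either value of $s$ forces $j=i-1$. Listed in transitive order,
$$K=(u_i',\ w_{i-1}',\ u_{i-1}',\ u_i).$$

#### 4.1.3 This $TT_4$ admits at most two more vertices

Let $x\in S\setminus K$. By (a), $x\notin U$.

If $x\in W$, then the last vertex $u_i$ of $K$ beats $x$, so all of $K$ must beat $x$. But each of the five candidates beats a vertex of $K$:
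$$w_{i+1},\,w_i'\to u_i',\qquad w_i\to u_{i-1}',\qquad w_{i-1},\,w_{i+1}'\to w_{i-1}'.$$

Hence $x\notin U\cup W$, and $x$ treats $u_i'$ and $u_i$ alike. These are the first and last vertices of $K$, so $x$ beats all of $K$ or loses to all of $K$. This excludes $x=(\alpha,2,0)$, which beats $U$ and loses to $W$.

Every remaining vertex has one of two forms. The vertex $u_j+g_\beta$ beats $u_j$ and loses to the other two $u$'s. The vertex $u_j-g_\beta$ loses to $u_j$ and beats the other two. Therefore $x$ is one of
$$m_\beta=u_{i+1}-g_\beta\ \ (\text{placed before }K),\qquad p_\beta=u_{i+1}+g_\beta\ \ (\text{placed after }K).$$

Since $g_{\beta+1}-g_\beta$ has the form $(\alpha,1,0)$, the three $m_\beta$ form a cycle, and so do the three $p_\beta$. Moreover, $m_\beta\to p_\delta$ exactly when
$$g_\beta+g_\delta=(2+\beta^2+\delta^2,\ \beta+\delta,\ -1)$$
is a square. This means $2+\beta^2+\delta^2=-1-(\beta+\delta)^2$, which in $\mathbb F_3$ reduces to $\beta=\delta$.

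In $S$, every $m_\beta$ present must beat every $p_\delta$ present. So if both kinds occur, there is only one of each. If only one kind occurs, there are at most two, because three form a cycle. Thus $|S|\le6$, a contradiction. This proves $R(7)\ge34$. ∎

### 4.2 Upper Bound: $R(7)\le52$

Now suppose that $T$ is a $TT_7$-free tournament on 52 vertices. The argument has four steps.

- We find a vertex $v$ of large indegree with many inneighbors of large outdegree.
- Each such inneighbor $u$ labels the block $A(u,v)$ by vertices of $P$.
- These labelings agree where they overlap.
- A vertex and its label then have a $B$ block of size at least 14.

#### 4.2.1 Choosing $v$

Partition the vertices into $V^+$, those of outdegree at least 26, and $V^-$, those of indegree at least 26. Both sets are nonempty. After reversing all edges if necessary, $|V^+|\ge26$.

Summing outdegree minus indegree over $V^+$ shows that more edges go from $V^+$ to $V^-$ than in the other direction. So some $v\in V^-$ is beaten by more than half of $V^+$. Put
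$$X=N^-(v),\qquad H=X\cap V^+,$$
so that $|H|\ge14$. By Section 3.2, we may identify $X$ with $P$ minus at most one vertex.

#### 4.2.2 Labeling $A(u,v)$

**Lemma 1.** For each $u\in H$ there is an edge-preserving injection $\pi_u$ from $A(u,v)$ into the inneighborhood of $u$ in $P$ such that
$$x\to y\iff\pi_u(y)\to x\qquad\text{for all }x\in B(u,v),\ y\in A(u,v).$$

*Proof.* Translate so that $u=0$. Then $B(u,v)$ consists of at least twelve of the $a_j$.

Since $u\in V^+$, there is also an embedding $\phi:N^+(u)\to P$ with $\phi(v)=0$. It sends $B(u,v)$ into the $b_j$ and $A(u,v)$ into the $a_k$.

Define $f$ by $\phi(a_{f(j)})=b_j$. By (2), $f$ is an isomorphism between subtournaments of $Q$ of order at least twelve. By Section 3.1 it extends to an automorphism of $Q$.

When $\phi(y)=a_k$, set $\pi_u(y)=b_{-f(-k)}$. The map $k\mapsto-f(-k)$ is an automorphism of $Q$, so $\pi_u$ is injective and preserves edges. By (1) and (2),
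$$a_{f(j)}\to y\iff j\in E-k\iff f(j)\in E+f(-k)\iff\pi_u(y)\to a_{f(j)}.\qquad∎$$

#### 4.2.3 The labelings agree

**Lemma 2.** Let $c,u\in H$ with $c\to u$. If $y\in A(u,v)$ and $c\to y$, then $\pi_u(y)=\pi_c(y)$. In particular, $\pi_u(y)\to c$.

*Proof.* Apply an automorphism of $P$ so that $u=0$ and $c=b_0$.

The vertex $\pi_c(y)$ beats $c$ by construction. It beats $u$ by Lemma 1, because $u\in B(c,v)$ and $u\to y$. Hence $\pi_c(y)=b_{-d}$ with $d\in N$. Write $\pi_u(y)=b_{-d'}$.

The common outneighbors of $c$ and $u$ in $P$ are the $a_k$ with $k\in E$. By Lemma 1, $b_{-d}$ and $b_{-d'}$ beat the same ones among those that lie in $X$. So, with $E_d=E\cap(E+d)$, the sets $E_d$ and $E_{d'}$ agree except possibly at the index of the vertex missing from $X$.

We have $E_0=E$, and the other sets are as follows. Each column is obtained from its first entry by multiplying by 3.

| | | | |
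|---|---|---|---|
| $E_1=\{4,10\}$ | $E_7=\{3,4,10\}$ | $E_2=\{1,3,12\}$ | $E_4=\{1,3\}$ |
| $E_3=\{4,12\}$ | $E_8=\{4,9,12\}$ | $E_6=\{3,9,10\}$ | $E_{12}=\{3,9\}$ |
| $E_9=\{10,12\}$ | $E_{11}=\{1,10,12\}$ | $E_5=\{1,4,9\}$ | $E_{10}=\{1,9\}$ |

The thirteen sets are distinct, and for each $z\in E$ exactly one pair of them differs only at $z$.

Suppose $d\ne d'$. Then $X$ misses some $a_z$ with $z\in E$. Applying the cubing automorphism, we may assume that either $z=3$ and $(d,d')=(1,7)$, or $z=12$ and $(d,d')=(2,4)$. Put $e=2$ in the first case and $e=3$ in the second.

Now $|B(c,v)|=12$, and $c$ has outdegree at least 26. So $|A(c,v)|=13$, and $\pi_c$ is onto the inneighborhood of $c$ in $P$. As $e\in N$, there is a $y'$ with $\pi_c(y')=b_{-e}$. Since $b_{-e}\to u$, Lemma 1 gives $u\to y'$.

The comparison above therefore applies to $y'$ as well. The set $E_e$ is not in the one pair that differs only at $z$, so $\pi_u(y')=b_{-e}$.

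Both labelings preserve the edge between $y$ and $y'$. Hence in $Q$ the vertex $e$ beats both of $d,d'$ or neither. This contradicts $1\to2\to7$ in the first case and $2\to3\to4$ in the second. ∎

#### 4.2.4 A block of size 14

Since $|H|\ge14$, some $u\in H$ has at least seven inneighbors in $H$. We have $|A(u,v)|+|B(u,v)|\ge25$. So the disjoint sets $\pi_u(A(u,v))$ and $B(u,v)$ together cover all but at most one of the 26 vertices of $P-u$.

At least six inneighbors of $u$ in $H$ therefore lie in the image of $\pi_u$. Among these, choose a vertex $c$ that is beaten by two others, $c_1$ and $c_2$. Let $y$ be the vertex with $\pi_u(y)=c$.

The label of $y$ beats none of $c,c_1,c_2$. By Lemma 2, $y$ beats all three. The block $B(y,c)$ then contains the following distinct vertices.

- It contains $c_1$ and $c_2$.
- It contains each $x\in B(u,v)$ with $x\to c$, because $y\to x$ by Lemma 1. By (2), seven outneighbors of $u$ in $P$ beat $c$.
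- It contains each $y'\in A(u,v)$ with $c\to\pi_u(y')$. Here $y\to y'$ because $\pi_u$ preserves edges, and $y'\to c$ by Lemma 2. By (2), $c$ beats six inneighbors of $u$ in $P$.

At most one of these $7+6$ positions in $P-u$ is uncovered. Hence
$$|B(y,c)|\ge2+7+6-1=14.$$
Since $R(5)=14$, this block contains a $TT_5$. Placing $y$ before it and $c$ after it gives a $TT_7$, a contradiction. This proves $R(7)\le52$. ∎

## 5. Future Work

The bound $R(7)\le47$ still rests on the computations of [4]. Our argument stops at 52 because it needs every vertex to have a neighborhood of size at least 26. A hand proof of 47 along these lines would have to treat neighborhoods of sizes 23 to 25. At size 23 these include tournaments that do not embed in $P$, such as the quadratic residue tournament on 23 vertices.

One step of [4] needs care in such a project. Its Section 3.2, in the arXiv text, states that the $TT_5$-free tournaments $ST_{12}$ and $ST_{13}$ contain no copy of the $TT_4$-free tournament $ST_7$. This is used to discard blocks of size seven.

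In fact $\{0\}\cup E$ is such a copy, both in $Q$ and in $Q-2$. Within it, the vertices $0,1,4$ have outneighborhoods $\{1,3,9\}$, $\{3,4,10\}$ and $\{0,9,10\}$. All three are 3-cycles, and multiplication by 3 handles the other vertices. That step therefore needs a further argument, although we know of no error in the resulting catalog.

## References

[1] P. Erdős and L. Moser, On the representation of directed graphs as unions of orderings, *Magyar Tud. Akad. Mat. Kutató Int. Közl.* 9 (1964), 125–132.

[2] B. Lidický and F. Pfender, Semidefinite programming and Ramsey numbers, *SIAM J. Discrete Math.* 35 (2021); arXiv:1704.03592.

[3] D. McCarthy and C. Monico, A Mathon-type construction for digraphs and improved lower bounds for Ramsey numbers, arXiv:2408.04067.

[4] D. Neiman, J. Mackey and M. J. H. Heule, Tighter bounds on directed Ramsey number $R(7)$, *Graphs Combin.* 38 (2022); arXiv:2011.00683.

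[5] K. B. Reid and E. T. Parker, Disproof of a conjecture of Erdős and Moser on tournaments, *J. Combin. Theory* 9 (1970), 225–238.

[6] A. Sanchez-Flores, On tournaments and their largest transitive subtournaments, *Graphs Combin.* 10 (1994), 367–376.

[7] A. Sanchez-Flores, On tournaments free of large transitive subtournaments, *Graphs Combin.* 14 (1998), 181–200.
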